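\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\del}{\setminus}
\newcommand{\step}[2]{\medskip\noindent{\bf #1:}{\em\quad #2}\medskip}

\begin{document}
\sloppy

\title[The critical threshold of a projective geometry]{The critical threshold of a projective geometry over an arbitrary finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a prime power and let $t\ge 2$. We prove that a simple rank-$r$ $\GF(q)$-representable matroid with no $\PG(t-1,q)$-restriction and with more than $\left(1-\frac{2q-1}{q^t}\right)\frac{q^r}{q-1}$ elements has critical number bounded in terms of $q$ and $t$. At every lower density the critical number is unbounded. This is a geometric analogue of the theorems of Brandt and Thomass\'e and of Goddard and Lyle on dense graphs; the binary case was already known. In the language of finite geometry, a blocking set that is smaller than every union of two distinct minimum blocking sets contains a subspace of bounded codimension.
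\end{abstract}

\maketitle

\section{Introduction}

We prove the following theorem.

\begin{theorem}\label{main}
For each prime power $q$ and each integer $t\ge 2$ there is an integer $C(q,t)$ with the following property. If $M$ is a simple rank-$r$ $\GF(q)$-representable matroid with no $\PG(t-1,q)$-restriction and
$$|M|>\left(1-\frac{2q-1}{q^t}\right)\frac{q^r}{q-1},$$
then $M$ has critical number at most $C(q,t)$.
\end{theorem}

Here $M$ is viewed as a restriction of $\PG(r-1,q)$, and its {\em critical number} is the least $c$ for which some flat of rank $r-c$ is disjoint from $M$. We call $(q-1)|M|/q^r$ the {\em density} of $M$. In Section~\ref{examples} we show that the theorem fails if the bound on the density is lowered by any positive constant. So the {\em critical threshold} of $\PG(t-1,q)$, the infimum of the densities at which excluding this restriction bounds the critical number, is exactly $1-(2q-1)q^{-t}$.

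Bose and Burton~[\ref{bb}] showed that a $\PG(t-1,q)$-free matroid over $\GF(q)$ has density at most $1-q^{1-t}$, and that the extremal examples have critical number $t-1$. Beutelspacher~[\ref{beut}] showed that the critical number is still $t-1$ at slightly lower densities. For $q=2$ the exact range in which this happens was found by Govaerts and Storme~[\ref{gs}]. Geelen~[\ref{geelen}] gave a short proof of their result and interpreted it as a geometric Andr\'asfai-Erd\H os-S\'os Theorem.

This raises the question of how far the density can fall before all control of the critical number is lost. For binary matroids the answer is known. Davydov and Tombak~[\ref{dt}] described the triangle-free binary matroids of density more than $\frac14$, and Geelen and Nelson~[\ref{gn}] introduced critical thresholds and constructed examples with large critical number. Tidor~[\ref{tidor}] then proved the following conjecture of Geelen and Nelson; see also Campbell~[\ref{campbell}].

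\begin{theorem}[Tidor]\label{binary}
For $t\ge2$, each simple $\PG(t-1,2)$-free binary matroid of density more than $1-3\cdot 2^{-t}$ has critical number at most $t$.
\end{theorem}

This is the case $q=2$ of Theorem~\ref{main}, so our proofs assume that $q\ge3$. To our knowledge the critical threshold of $\PG(t-1,q)$ had not been determined for any such $q$, even for $t=2$. Our constant $C(q,t)$ comes from regularity arguments and is very large. Unlike the bound in Theorem~\ref{binary}, it cannot be a function of $t$ alone; see Theorem~\ref{field}.

The complements of $\PG(t-1,q)$-free matroids are the blocking sets of finite geometry. A {\em $k$-blocking set} in $\PG(n,q)$ is a set of points that meets each subspace of projective dimension $n-k$. The smallest ones are the $k$-dimensional subspaces, and the union of two of these has at least $2q^k+q^{k-1}+\cdots+1$ points. Taking complements in Theorem~\ref{main} gives:

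\begin{corollary}\label{blocking}
For $n>k\ge1$, each $k$-blocking set in $\PG(n,q)$ with fewer than $2q^k+q^{k-1}+\cdots+1$ points contains a subspace whose codimension in $\PG(n,q)$ is bounded in terms of $q$ and $n-k$.
\end{corollary}

The established structure theory of $k$-blocking sets, including the Linearity Conjecture, concerns those with fewer than $\frac32(q^k+1)$ points; see Sz\H onyi and Weiner~[\ref{sw}] and Sziklai~[\ref{sziklai}]. Linearity is a stronger conclusion than ours. On the other hand, Corollary~\ref{blocking} extends to the exact density at which its conclusion ceases to hold.

\section{Connections with graph theory}

Critical number plays the part for matroids that chromatic number plays for graphs. Under this analogy the Bose-Burton Theorem corresponds to Tur\'an's Theorem, and the result of Govaerts and Storme corresponds to that of Andr\'asfai, Erd\H os and S\'os~[\ref{aes}]. Erd\H os and Simonovits~[\ref{es}] asked which minimum degree forces a $K_t$-free graph to have bounded chromatic number. The following answer is due to Brandt and Thomass\'e~[\ref{bt}] for $t=3$ and to Goddard and Lyle~[\ref{gl}] in general.

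\begin{theorem}\label{graphs}
For $t\ge3$, each $n$-vertex $K_t$-free graph with minimum degree more than $\frac{2t-5}{2t-3}n$ is $(t+1)$-colourable.
\end{theorem}

By a construction of Hajnal (see [\ref{es}]), no smaller constant bounds the chromatic number. Theorem~\ref{main} has the same form: a single bound holds all the way down to the threshold.

Triangles, in graphs or in binary matroids, can be counted by spectral methods. Lines over larger fields cannot. For instance, when $q$ is a square, a nondegenerate Hermitian variety meets every line, although in high rank it is almost evenly distributed with respect to every hyperplane. So the main task is to bound from below the sizes of evenly distributed sets that together block all lines. This is done in Theorem~\ref{lines}. A third-moment inequality gives a bound that is slightly too weak. To make it sharp we partition the space using quadratic forms and expose their values one at a time. In each step all probabilities are multiples of $\frac1q$, and this integrality supplies the missing amount.

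\section{Covering by independent events}\label{events}

From now on $q\ge3$. For $u=(u_0,\ldots,u_q)$ let
$$s(u)=\sum_i u_i\qquad\text{and}\qquad s^-(u)=s(u)-\min_i u_i .$$
Both are nondecreasing in each coordinate, and $s^-(u)\ge\frac q{q+1}s(u)$. Probability spaces are finite, and all outcomes have positive probability. The first lemma is a weighted relative of the bound of Bruen and Rothschild~[\ref{br}] for blocking sets in inversive planes.

\begin{lemma}\label{moment}
Let $E_1,\ldots,E_k$ be $3$-wise independent events with probabilities $\phi_i<1$. Let $b_i=\phi_i/(1-\phi_i)$, $\phi=\sum\phi_i$ and $b=\sum b_i$, and let $S$ be the set of those $i$ for which $E_i$ occurs. Then
$$\PP(S=\emptyset)\ge\frac{2-\phi}{2+b}.$$
If $\phi=2$ and $S$ is never empty, then $\sum_{i\notin S}b_i=|S|-2$ whenever $|S|\ge2$.
\end{lemma}

\begin{proof}
Let $Y=|S|-\phi$ and $Z=\sum_{i\in S}(1+b_i)-b$; both have mean zero. By $3$-wise independence,
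$$\E Z^2=b,\qquad \E YZ=\phi,\qquad \E YZ^2=\sum b_i(1-2\phi_i)=2\phi-b.$$
Hence
$$\E\left[(|S|-1)(Z-2)^2\right]=(\phi-1)(b+4)+(2\phi-b)-4\phi=(\phi-2)(b+2).$$
The variable on the left equals $-(b+2)^2$ when $S=\emptyset$ and is otherwise nonnegative. This gives the inequality. Under the further hypotheses the variable vanishes identically, so $Z=2$ whenever $|S|\ge2$.
\end{proof}

Next we isolate a calculation.

\begin{lemma}\label{calc}
Let $n_0,\ldots,n_q\in\{0,\ldots,q-1\}$, with at least two of them nonzero and with $j:=2q-\sum n_l\ge2$. If $q=3$, assume that they are not all $1$. Let
$$b_l=\frac{n_l}{q-n_l},\qquad b=\sum b_l,\qquad \eta=\frac{j}{q(2+b)}.$$
Let $x\in[0,1]^{q+1}$ with $s(x)=2$, and let $g_l=\frac{n_l}q+\eta x_l(1+b-b_l)$. Then $s(g)\ge2$ and $s^-(g)>2-\frac1q$.
\end{lemma}

\begin{proof}
Let $c_l=\max(2-n_l,0)$, let $T=\sum c_l>0$, and let $m$ be the number of $l$ with $n_l=0$. The linear function $\Lambda(g)=s(g)-\frac1T\sum c_lg_l$ is at most $s^-(g)$. Each $x$ is a convex combination of characteristic vectors of pairs, so first suppose that $x$ is the characteristic vector of $\{i,k\}$, where $n_i\le n_k$.

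Let $a_l=1+b_l$, $R=b-b_i-b_k$ and $T'=T-c_i-c_k$. Using $2+b=a_i+a_k+R$ and $\sum c_ln_l=T-2m$, we get $s(g)=2+\eta R\ge2$ and $\Lambda(g)=2-\frac1q+\frac{\eta}{jT}\Delta$, where
$$\Delta=(jT'+2m)R-a_k(jc_i-2m)-a_i(jc_k-2m).$$
Call the pair {\em exceptional} if $n_i=n_k=1$ and all other $n_l$ are zero. For such a pair $\Delta=0$ and $g=x$, so $s^-(g)=2$. There is at most one exceptional pair, so it suffices to prove that $\Delta>0$ for all other pairs.

Since $\sum n_l\ge n_k+q-m$, we have $j-m\le q-n_k$, and so $a_k(j-m)\le j-m+n_k$. Therefore
$$a_k(jc_i-2m)=c_ia_k(j-m)-(2-c_i)a_km\le c_i(j+n_k)-2m.$$
With the symmetric inequality this gives
$$\Delta\ge (jT'+2m)R-L,\quad\text{where}\quad L=c_i(j+n_k)+c_k(j+n_i)-4m.$$
Among the $q-1$ numbers $n_l$ with $l\ne i,k$, let $n'$ be the sum and let $m'$ be the number of zeros. Let
$$d=2(q-1)-n'=j+n_i+n_k-2\qquad\text{and}\qquad\rho=\min(d,n').$$
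Then $T'\ge d$, $R\ge\frac{n'}{q-1}$ and $m'\ge\max(0,q-1-n')$. Thus
$$T'R\ge\frac{dn'}{q-1}\ge\rho\qquad\text{and}\qquad d-2m'\le\rho.$$
Moreover, if $n_i=0$, then $m'\le q-2$ and so $mR\ge(m'+1)\frac{q-1-m'}{q-1}\ge1$. There are six possibilities.
\begin{itemize}
\item[(i)] $n_i\ge2$. Then $\Delta\ge jTR+4m>0$.
\item[(ii)] $n_i=1$, $n_k\ge2$. Then $d\ge3$ and $L=d+1-4m'<2\rho\le jT'R$.
\item[(iii)] $n_i=0$, $n_k\ge2$. Then $L=2d-4m'\le2\rho$, so $\Delta\ge2mR>0$.
\item[(iv)] $n_i=n_k=0$. Then $j=d+2$ and $L=4d-4m'\le2\rho+2d$. So $\Delta\ge d(\rho-2)+2$, which is positive because $n'\ge2$.
\item[(v)] $n_i=0$, $n_k=1$. Then $j=d+1$, $\rho\ge1$ and $L=3d+1-4m'\le2\rho+d+1$. So
$$\Delta\ge(d-1)(\rho-1)+(d+1)(T'R-\rho).$$
If $\rho\ge2$, the first term is positive. If $\rho=1$, the second is, as $T'R\ge\frac{2q-3}{q-1}>1$.
\item[(vi)] $n_i=n_k=1$ and $n'\ge1$. Then $j=d$ and $L=2d+2-4m'\le2\rho+2$, so $\Delta\ge d^2R-2\rho-2$. If $d\ge q$, then $d^2R>4n'\ge2\rho+2$. If $3\le d<q$, then $R\ge1$ and $d^2>2d+2$. If $d=2$, it suffices that $R>\frac32$. In this case $n'=2q-4$. For $q\ge4$, the convexity of $n\mapsto\frac n{q-n}$ gives $R\ge\frac2{q-1}+\frac{2(q-3)}{q-2}\ge\frac53$. For $q=3$, the other two numbers are $2$ and $0$, so $R=2$.\qedhere
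\end{itemize}
\end{proof}

By compactness we can fix $\kappa=\kappa(q)$ with $0<\kappa\le\frac1{q(q+1)}$ such that $s^-(g)\ge2-\frac1q+\kappa$ throughout Lemma~\ref{calc}. Call $u\in[0,1]^{q+1}$ {\em heavy} if either some $u_i$ equals $1$, or
$$s(u)\ge2\qquad\text{and}\qquad s^-(u)\ge2-\tfrac1q+\kappa.$$
In particular, $u$ is heavy if $s(u)\ge2+\frac1q$. The next lemma is the heart of the paper.

\begin{lemma}\label{average}
Let $u_0,\ldots,u_q$ be $3$-wise independent random variables with values in $[0,1]$, such that $\PP(u_i=z)$ is a multiple of $\frac1q$ for all $i$ and $z$. If $u$ is always heavy, then $\E u$ is heavy.
\end{lemma}

\begin{proof}
Let $f=\E u$, let $\PP(u_i=1)=n_i/q$, and let $j=2q-\sum n_i$. We may assume that each $n_i<q$. Let $A$ be the event that all $u_i<1$. We use the notation of Lemma~\ref{moment} for the events $u_i=1$.

\step{Case 1}{At most one $n_i$ is nonzero.}

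Say $n_i=0$ for $i\ne0$. Let $\mu$ be the least value taken by any of the variables, and suppose that $u_l$ takes it (possibly $l=0$). Condition on $u_0$ and $u_l$ taking their least values. Then $A$ holds, so $s(u)\ge\max(2,2-\frac1q+\kappa+\mu)$. The conditioning does not change the means of the other variables. Hence
$$s(f)-f_l+\mu\ge\max\left(2,\,2-\tfrac1q+\kappa+\mu\right),$$
and $f$ is heavy.

\step{Case 2}{$A$ never occurs.}

By Lemma~\ref{moment}, $j\le0$. If $j<0$, then $s(f)\ge2+\frac1q$. If $j=0$ and some $n_i=0$, then $s^-(f)\ge2$. So suppose that $j=0$ and all $n_i\ge1$. Then two of the $n_i$, say $n_0$ and $n_1$, equal $1$. Given $u_0=u_1=1$, the expected number of further elements of $S$ is $2-\frac2q$. So some outcome has $\{0,1\}\subseteq S$ and $|S|\le3$. By Lemma~\ref{moment}, this outcome has $|S|=3$ and $\sum_{l\notin S}b_l=1$. But the $q-2$ numbers $n_l$ with $l\notin S$ have sum at least $q-1$, and $b_l\ge n_l/(q-1)$ with strict inequality when $n_l\ge2$. So $\sum_{l\notin S}b_l>1$, a contradiction.

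\step{Case 3}{At least two $n_i$ are nonzero, and $\PP(A)>0$.}

Let $w_i=f_i-n_i/q=\E[u_i1_{u_i<1}]$. Any outcome in $A$ has $s(u)\ge2$ and $w_i\ge u_i/q$, so $\sum w_i\ge\frac2q$. If $j\le1$, it follows that $s(f)\ge2+\frac1q$. So assume that $j\ge2$.

Condition on $u_i=z$, where $z<1$. The other variables remain pairwise independent, so $\sum_{l\in S}(1+b_l)$ has mean and variance $b-b_i$. By the Cauchy-Schwarz inequality, $\PP(A\mid u_i=z)\le1/(1+b-b_i)$. Thus
\begin{equation}\label{weights}
w_i\ge(1+b-b_i)\,\PP(A)\,\E[u_i\mid A].
\end{equation}
The numbers $\E[u_i\mid A]$ lie in $[0,1]$ and have sum at least $2$, and $\PP(A)\ge\frac j{q(2+b)}$ by Lemma~\ref{moment}. So $f$ dominates one of the vectors $g$ in Lemma~\ref{calc}, and is heavy, unless $q=3$ and all $n_i=1$.

In that last case $\PP(A)\ge\frac16$, and Bonferroni's inequality gives $\PP(A\mid u_i=z)\le1-\frac33+\frac39=\frac13$. So (\ref{weights}) holds with $3$ in place of $1+b-b_i$. Thus $\sum w_i\ge1$ and $s(f)\ge2+\frac13$.
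\end{proof}

\begin{lemma}\label{four}
For each $\theta>0$ there is $\delta>0$ with the following property. Let $E_0,\ldots,E_q$ be events of which at least one always occurs, and let $u\in[0,1-\theta]^{q+1}$. If $\left|\PP\left(\bigcap_{i\in J}E_i\right)-\prod_{i\in J}u_i\right|\le\delta$ whenever $|J|\le4$, then $u$ is heavy.
\end{lemma}

\begin{proof}
Suppose first that the hypothesis holds with $\delta=0$. Given that $E_l$ fails, the other events are $3$-wise independent and one of them occurs. So $s(u)-u_l\ge2$ for each $l$ by Lemma~\ref{moment}, and hence $s(u)\ge2+\frac2q$. The joint distributions of $q+1$ events form a compact set, so $s(u)\ge2+\frac1q$ when $\delta$ is small enough.
\end{proof}

\section{Lines through evenly distributed sets}\label{quadratic}

Let $\F=\GF(q)=\{\lambda_1,\ldots,\lambda_q\}$, where $q=p^N$ and $p$ is prime. Let $\Tr$ be the trace to $\GF(p)$ and let $\zeta=e^{2\pi i/p}$. Vector spaces are finite and, unless we say otherwise, are over $\F$. The {\em density} of a set $B$ in a set $A$ is $|A\cap B|/|A|$. For vectors $v$ and $w$ let
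$$L_0(v,w)=v\qquad\text{and}\qquad L_i(v,w)=w+\lambda_iv\quad(1\le i\le q).$$
These correspond to the $q+1$ pairwise independent vectors $e_0=(1,0)$ and $e_i=(\lambda_i,1)$ of $\F^2$. In this section we prove:

\begin{theorem}\label{lines}
For each $\epsilon>0$ there is an integer $D$ with the following property. Let $B_0,\ldots,B_q$ be subsets of a vector space $W$ such that, for all $v,w\in W$, there is some $i$ with $L_i(v,w)\in B_i$. Let $h\in[0,1-\epsilon]^{q+1}$, and suppose that each $B_i$ has density at most $h_i$ in every affine subspace of $W$ of codimension at most $D$. Then $s^-(h)\ge2-\frac1q+\frac\kappa2$.
\end{theorem}

We use the inverse theorem for the Gowers norm $U^3$, which is due to Green and Tao~[\ref{gt}] for odd $p$ and to Samorodnitsky~[\ref{sam}] for $p=2$.

\begin{theorem}\label{inverse}
For each prime $p$ and each $\delta>0$ there is $c>0$ such that, if $g:\GF(p)^n\to[-1,1]$ has $\|g\|_{U^3}\ge\delta$, then $|\E_v\, g(v)\zeta^{P(v)}|\ge c$ for some polynomial $P$ over $\GF(p)$ of degree at most $2$.
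\end{theorem}

The next three lemmas are standard over prime fields; see Green~[\ref{montreal}]. We give proofs because we need versions that respect multiplication by $\F$.

A function $\beta:W^2\to\F$ is {\em $\sigma$-sesquilinear}, for an automorphism $\sigma$ of $\F$, if it is linear in the first variable and $\sigma$-semilinear in the second. Choose one automorphism from each set $\{\sigma,\sigma^{-1}\}$, and call the chosen ones {\em types}. A {\em form of type $1$} is a quadratic form $Q$, and we let $\beta_Q(v,w)=Q(v+w)-Q(v)-Q(w)$. For $\sigma\ne1$, a {\em form of type $\sigma$} is a function $Q(v)=\beta_Q(v,v)$, where $\beta_Q$ is $\sigma$-sesquilinear and, if $\sigma$ has order $2$, is Hermitian. Again $Q$ determines $\beta_Q$. Let $\F_\sigma$ be the fixed field of $\sigma$ if $\sigma$ has order $2$, and let $\F_\sigma=\F$ otherwise. Forms of type $\sigma$ take values in $\F_\sigma$ and make up a vector space over $\F_\sigma$. The {\em rank} of $Q$ is that of $\beta_Q$. We need three observations.

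\begin{itemize}
\item[(F1)] A polynomial of degree at most $2$ on $W$ over $\GF(p)$ is a function of one linear functional and one form of each type. Indeed, for linear functionals $\ell$ and $\ell'$ we have $\Tr(\ell)\Tr(\ell')=\sum_\sigma\Tr(\ell\ell'^\sigma)$, summed over all automorphisms. Here $\Tr(\ell\ell'^\sigma)=\Tr(\ell'\ell^{\sigma^{-1}})$, and for $\sigma$ of order $2$ this is the trace from $\F_\sigma$ of $\ell\ell'^\sigma+\ell'\ell^\sigma$.
\item[(F2)] A form of rank less than $R$ is a function of at most $2R$ linear functionals. For type $1$, note that the zeros of $Q$ in the radical of $\beta_Q$ form a subspace of codimension at most $1$ in that radical.
\item[(F3)] If $Q$ is a uniformly random form of type $\sigma$ on $\F^2$, then $Q(e_0),\ldots,Q(e_q)$ are $3$-wise independent and uniform on $\F_\sigma$. Indeed, let $\ell$ and $\ell'$ be nonzero functionals vanishing at $e_j$ and $e_k$ respectively. Then $\ell\ell'^\sigma$ vanishes at $e_j$ and $e_k$ but not at a third vector $e_i$. In the Hermitian case the same holds for $\ell\ell'^\sigma+\ell'\ell^\sigma$ after rescaling $\ell$.
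\end{itemize}

A {\em system} on $W$ is a list $\Phi=(\ell_1,\ldots,\ell_k,Q_1,\ldots,Q_m)$ of linearly independent functionals $\ell_j$ and forms $Q_j$. Its {\em size} is $k+m$. It has {\em rank at least $R$} if, for each type $\sigma$, every nontrivial $\F_\sigma$-combination of its forms of type $\sigma$ has rank at least $R$. We regard $\Phi$ as a map from $W$ to a product $Z$ of $k+m$ fields, and call its fibres {\em atoms}.

For $v,w\in W$, let $\Psi(v,w)$ be the map $(\lambda,\mu)\mapsto\Phi(\lambda v+\mu w)$. It lies in $G=G_0\times G_1\times\cdots\times G_m$, where $G_0$ is the group of linear maps $\F^2\to\F^k$ and $G_j$ is the group of forms on $\F^2$ with the type of $Q_j$. If $\Psi(v,w)=\psi$, then $\Phi(L_i(v,w))=\psi(e_i)$. Below, $v$ and $w$ are independent and uniform in $W$, and we abbreviate $L_i(v,w)$ to $L_i$.

\begin{lemma}\label{equi}
Let $\Phi$ have rank at least $R\ge1$. Then each atom has density within $p^{-R/4}$ of $1/|Z|$. Moreover, for all $i$, all $\psi\in G$ and all $g:W\to[-1,1]$,
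$$\left|\E\left[g(L_i)1_{\Psi=\psi}\right]-\frac{|Z|}{|G|}\,\E\left[g(v)1_{\Phi(v)=\psi(e_i)}\right]\right|\le p^{-R/4}.$$
\end{lemma}

\begin{proof}
Consider a $\GF(p)$-bilinear form $\gamma=\sum_\tau\Tr\gamma_\tau$, where $\tau$ ranges over all automorphisms and $\gamma_\tau$ is $\tau$-sesquilinear. We first show that the rank of $\gamma$ over $\GF(p)$ is at least the rank of each $\gamma_\sigma$ over $\F$. By the independence of automorphisms there are $a_1,b_1,\ldots,a_N,b_N\in\F$ such that $\sum_na_nb_n^\tau$ is $1$ for $\tau=\sigma$ and $0$ otherwise. Then $\Tr\gamma_\sigma(v,w)=\sum_n\gamma(a_nv,b_nw)$. The rank of the left side over $\GF(p)$ is $N$ times the rank of $\gamma_\sigma$, which proves the assertion.

After a change of basis in $\F^2$ we may assume that $i=0$. Specifying $\Psi(v,w)$ amounts to specifying $\Phi(v)$ and a list $\Theta$. This list consists of $\Phi(w)$, the values $\beta_{Q_j}(v,w)$, and, for the forms whose type has order more than $2$, the values $\beta_{Q_j}(w,v)$. It lies in a group of order $|G|/|Z|$. By Fourier inversion, both statements follow once we show that $|\E[g(v)\chi(\Theta)]|\le p^{-R/4}$ for each nontrivial character $\chi$ and each $g:W\to[-1,1]$.

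Write $\chi(\Theta)=\zeta^{\Tr\ell(w)+P(w)+\gamma(v,w)}$, where $\ell$ comes from the functionals, $P$ from the values $Q_j(w)$, and $\gamma$ from the remaining entries. Each component $\gamma_\tau$ is an $\F$-combination of the $\beta_{Q_j}$ of one type, possibly transposed and twisted by an automorphism. If this combination is nontrivial, it has rank at least $R/2$. This is immediate except in the Hermitian case, where we add a suitable multiple of $\gamma_\tau$ to its conjugate transpose to obtain a nontrivial $\F_\sigma$-combination.

So, if $\chi$ involves some $\beta_{Q_j}$, then $\gamma$ has rank at least $R/2$, and the Cauchy-Schwarz inequality gives the bound $p^{-R/4}$. Otherwise $\gamma=0$. If $\chi$ then involves some $Q_j(w)$, the bilinear form $P(w+w')-P(w)-P(w')$ has a component of rank at least $R$, and so $|\E_w\zeta^{\Tr\ell(w)+P(w)}|\le p^{-R/2}$. In the remaining case $P=0$ and $\ell\ne0$, and the mean is zero.
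\end{proof}

\begin{lemma}\label{neumann}
Let $\Phi$ be a system, let $\psi\in G$, and let $J$ be a set of at most three indices with $i\notin J$. For all functions $r$ and $g_j$ from $W$ to $[-1,1]$,
$$\Big|\E\Big[r(L_i)\,1_{\Psi=\psi}\prod_{j\in J}g_j(L_j)\Big]\Big|\le\|r\|_{U^3}.$$
\end{lemma}

\begin{proof}
We may assume that $|J|=3$. By Fourier inversion on $G$, we may replace $1_{\Psi=\psi}$ by $\zeta^{P(v,w)}$, where $P$ has degree at most $2$ over $\GF(p)$. For $j\in J$ let $T_j:W\to W^2$ be the linear map with $L_jT_j=0$ and $L_iT_j=\mathrm{id}$. Replace $(v,w)$ by $(v,w)+\sum_jT_j(z_j)$, fix $v$ and $w$, and average over the three vectors $z_j$. The first factor becomes $r(L_i+\sum_j z_j)$. Each $g_j$, and each monomial of $P$, is independent of one of the $z_j$. Three applications of the Cauchy-Schwarz inequality now give the bound.
\end{proof}

\begin{lemma}\label{decompose}
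For each $\xi>0$ and each increasing $\omega:\{0,1,\ldots\}\to\{1,2,\ldots\}$ there is $D$ with the following property. For all $B_0,\ldots,B_q\subseteq W$ there is a system $\Phi$, of size $d\le D$ and rank at least $\omega(d)$, such that
$$1_{B_i}=\E[1_{B_i}\mid\Phi]+g_i+r_i,$$
where $g_i$ and $r_i$ take values in $[-1,1]$, $\E g_i^2\le\xi^2$, and $\|r_i\|_{U^3}\le1/\omega(d)$.
\end{lemma}

\begin{proof}
Call a system of size $d$ {\em good} if it has rank at least $\omega(d)$. If it is not good then, by (F2), we can refine its partition into atoms by replacing one form with at most $2\omega(d)$ functionals. So every system has a good refinement of size bounded in terms of $d$ and $\omega$.

The {\em energy} of $\Phi$ is the sum over $i$ of the mean square of $\E[1_{B_i}\mid\Phi]$; it lies in $[0,q+1]$. Let $\Phi_0$ be empty. Given a good system $\Phi_n$ of size $d_n$, start with $\Phi=\Phi_n$. While some $1_{B_i}-\E[1_{B_i}\mid\Phi]$ has $U^3$-norm more than $1/\omega(d_n)$, enlarge $\Phi$ using Theorem~\ref{inverse} and (F1), and pass to a good refinement. Each such step raises the energy by an amount bounded below in terms of $\omega(d_n)$. So the process ends at a good system $\Phi_{n+1}$ whose size is bounded in terms of $d_n$ and $\omega$. For some $n\le(q+1)/\xi^2$ the energies of $\Phi_n$ and $\Phi_{n+1}$ differ by at most $\xi^2$. Take $\Phi=\Phi_n$ and $r_i=1_{B_i}-\E[1_{B_i}\mid\Phi_{n+1}]$.
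\end{proof}

\begin{proof}[Proof of Theorem~\ref{lines}]
Choose $\theta>0$ with $3\theta<\epsilon$ and $3q\theta\le\kappa/2$. Let $\delta$ be given by Lemma~\ref{four} and let $\xi=\frac{\theta\delta}{10(q+1)}$. Apply Lemma~\ref{decompose} with a rapidly growing function $\omega$; this defines $D$. The orders of $Z$ and $G$ are bounded in terms of $d$. So the errors arising from Lemmas~\ref{equi} and~\ref{neumann}, even after multiplication by $|Z||G|$, can be made as small as we please by the choice of $\omega$. We call such errors {\em negligible}. In particular, every atom is nonempty and every $\psi\in G$ is a value of $\Psi$.

Call $z\in Z$ {\em bad for $i$} if the mean of $|g_i|$ on the atom $\Phi^{-1}(z)$ exceeds $\delta/5$. Up to a negligible error, the proportion of such $z$ is at most $5\xi/\delta$. Let $u_i(z)=1$ if $z$ is bad for $i$ or if $B_i$ has density more than $1-\theta$ in $\Phi^{-1}(z)$. Otherwise let $u_i(z)$ be that density.

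\step{Claim}{For every $\psi\in G$, the vector $u(\psi)=(u_i(\psi(e_i)))_{0\le i\le q}$ is heavy.}

We may assume that no coordinate is $1$. Condition on $\Psi=\psi$ and let $E_i$ be the event $L_i\in B_i$. Then $1_{E_i}=u_i(\psi(e_i))+g_i(L_i)+r_i(L_i)$. In a product of at most four of these indicators, replace the factors by the constants $u_i(\psi(e_i))$ one at a time. In each step the term with $g_i$ changes the mean by at most $\delta/5$ and a negligible error, by Lemma~\ref{equi} applied to $|g_i|$. The term with $r_i$ is negligible by Lemma~\ref{neumann}. Thus Lemma~\ref{four} applies, and the claim follows.

\medskip

Write $\psi=(\psi_0,\ldots,\psi_m)$. Fix $\psi_0,\ldots,\psi_{m-1}$ and choose $\psi_m\in G_m$ at random. By (F3), and because $|\F_\sigma|$ divides $q$, Lemma~\ref{average} shows that the mean of $u(\psi)$ is heavy. The $i$th coordinate of this mean depends only on $\psi_0(e_i),\ldots,\psi_{m-1}(e_i)$, so we can repeat the argument. After $m$ steps we obtain a heavy vector $\bar u(\psi_0)$ for each $\psi_0\in G_0$. Its $i$th coordinate is the mean of $u_i(z)$ over those $z$ whose linear part is $\psi_0(e_i)$.

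The atoms of these $z$ have nearly equal sizes, and they partition an affine subspace of codimension $k\le D$. So, up to a negligible error, $\bar u_i(\psi_0)\le h_i+\theta+\pi_i(\psi_0)$, where $\pi_i(\psi_0)$ is the proportion of these $z$ that are bad for $i$. By the choice of $\xi$, the mean of $\sum_i\pi_i(\psi_0)$ over $\psi_0$ is at most $\theta$. Hence some $\psi_0$ has $\bar u_i(\psi_0)\le h_i+3\theta<1$ for all $i$. As $\bar u(\psi_0)$ is heavy, $s^-(h)+3q\theta\ge2-\frac1q+\kappa$.
\end{proof}

\section{The proof of the main theorem}\label{proof}

We need two short Fourier arguments. For a subset $S$ of a vector space and a linear functional $\gamma$, let $\widehat S(\gamma)=\E_v1_S(v)\zeta^{-\Tr\gamma(v)}$.

\begin{lemma}\label{closed}
Let $S\subseteq V$ have density $\alpha\in(0,1)$ and be invariant under nonzero scalars. Let $\xi=\PP(v\in S,\ w\in S,\ v+w\notin S)$. Then there is a hyperplane $K$ such that $S\del K$ has density at most $\xi/(\alpha-\alpha^2)$ in $V$.
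\end{lemma}

\begin{proof}
For $\gamma\ne0$, invariance shows that $\alpha-\widehat S(\gamma)$ is $\frac q{q-1}$ times the density of $S\del\ker\gamma$. Now use $\xi=\sum_{\gamma\ne0}\widehat S(\gamma)^2(\alpha-\widehat S(\gamma))$ and $\sum_{\gamma\ne0}\widehat S(\gamma)^2=\alpha-\alpha^2$.
\end{proof}

In the rest of this section we consider sequences of objects with $q$ and $t$ fixed. We suppress the index, assume that it is large, and write $o(1)$ for quantities tending to zero. ``Almost all'' means all but a proportion $o(1)$.

\begin{lemma}\label{directions}
Let $S$ be a subset of a vector space $K$ with density $\frac1q+\epsilon$, where $\epsilon=o(1)$, and suppose that $\max_{\gamma\ne0}|\widehat S(\gamma)|=o(1)$. Let $X\subseteq K\del\{0\}$ be nonempty, and suppose that $S$ meets $v+\F x$ for all $v\in K$ and $x\in X$. Then $\epsilon\ge0$ and $X$ has density $o(1)$. Moreover, either
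\begin{itemize}
\item[(i)] $\epsilon>0$ and $X$ has density at most $2\epsilon^2$, or
\item[(ii)] $X$ is disjoint from a subspace of codimension at most $k_0=\lceil2q\ln q\rceil+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\alpha=\frac1q+\epsilon$, and define a probability measure on the nonzero functionals by $\nu(\gamma)=|\widehat S(\gamma)|^2/(\alpha-\alpha^2)$. For $x\in X$, the density of $S$ in a random line $v+\F x$ lies in $[\frac1q,1]$ and has mean $\alpha$. So $\epsilon\ge0$ and the variance is at most $\epsilon$. This variance is the sum of $|\widehat S(\gamma)|^2$ over the nonzero $\gamma$ with $\gamma(x)=0$. Thus
\begin{equation}\label{vanish}
\nu\{\gamma:\gamma(x)=0\}\le2q\epsilon\qquad\text{for all }x\in X.
\end{equation}

Suppose that $8qm\epsilon\le1$ and that each space of functionals of dimension less than $m$ has measure at most $\frac12$. Choose $\gamma_1,\ldots,\gamma_m$ in turn from $\nu$, each conditioned to lie outside the span of its predecessors. The set on which none of them vanishes has density $(1-\frac1q)^m$. By (\ref{vanish}), it contains each $x\in X$ with probability at least $\frac12$. So $X$ has density at most $2(1-\frac1q)^m$. Since $\max\nu=o(1)$, this applies with $m$ tending slowly to infinity, and $X$ has density $o(1)$.

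If $\epsilon=0$, then (\ref{vanish}) gives (ii). Otherwise let $m=\lceil2q\ln(1/\epsilon)\rceil$. Either the previous paragraph gives (i), or some space $\Gamma$ of dimension less than $m$ has $\nu(\Gamma)>\frac12$. In the latter case choose $k_0$ functionals independently from $\nu$ conditioned on $\Gamma$. Whether they all vanish at $x$ depends only on the class of $x$ modulo the annihilator of $\Gamma$, and there are $|\Gamma|\le\epsilon^{-2q\ln q}$ classes. So they have a common zero in $X$ with probability at most $\epsilon^{-2q\ln q}(4q\epsilon)^{k_0}=o(1)$. This gives (ii).
\end{proof}

A {\em cone} is a nonempty subset of a vector space that is closed under multiplication by scalars. It is {\em $t$-blocking} if it contains a nonzero vector of each $t$-dimensional subspace. Let $\tau_t=(2q-1)/q^t$. For $M$ as in Theorem~\ref{main}, the vectors of $\F^r$ that do not represent points of $M$ form a $t$-blocking cone of density less than $\tau_t$. So it remains to prove the following.

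\begin{theorem}\label{cones}
For each prime power $q\ge3$ and each $t\ge2$ there is $C$ such that every $t$-blocking cone of density at most $\tau_t$ contains a subspace of codimension at most $C$.
\end{theorem}

Three steps of the proof have binary precedents. The use of an element of $M$ inside a regular subspace comes from Geelen and Nelson~[\ref{gn}]. Projection from a flat of $M$ is used by Tidor~[\ref{tidor}]. The final restriction to a hyperplane follows the method of Beutelspacher, as presented in [\ref{geelen}].

\begin{proof}
Take the least $t$ for which the theorem fails. Then there is a sequence of $t$-blocking cones $B\subseteq V$, with densities $\beta\le\tau_t$, for which the least codimension $\chi$ of a subspace contained in $B$ tends to infinity.

We begin with a form of Green's regularity lemma~[\ref{green}]. Given $k$ and a subspace $H$, call a coset of $H$ {\em regular} if the density of $B$ in each of its affine subspaces of codimension at most $k$ is within $1/k$ of the density of $B$ in the coset. Suppose that more than a proportion $1/k$ of the cosets are irregular. Choose a witness in each, and replace $H$ by the intersection of the linear subspaces parallel to the witnesses. This raises the mean square of the coset densities by at least $k^{-3}q^{-k}$. So, starting from $V$, we reach a subspace $H$ of codimension bounded in terms of $k$ with at most a proportion $1/k$ of irregular cosets.

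Let $k$ tend to infinity so slowly that $H$ has codimension less than $\chi$, and fix $x\in H\del B$. Let $f(v)$ be the density of $B$ in $v+H$.

Call a subspace {\em free} if it meets $B$ only in $0$. If $Y$ is free and $v\notin B+Y$, then $Y+\F v$ is free. If also $\dim Y\le t-2$, then $B+Y$ has density at most $\tau_2<1$, so such a $v$ exists. Hence every free subspace extends to one of dimension $t-1$. Let $U$ be any subspace of dimension $t-2$ such that $x\notin U$ and $U+\F x$ is free, and let $B_U=B+U$. Then
\begin{equation}\label{block}
\text{for all $v,w\in V$, some $L_i(v,w)$ lies in $B_U$.}
\end{equation}
Indeed, if $v$ and $w$ are dependent modulo $U$, then some $L_i$ lies in $U$. Otherwise $U+\F v+\F w$ has dimension $t$, and so contains a vector of $B\del U$.

Define
$$h(v)=\min\Big(1,\ \sum_{u\in U}f(v+u)\Big).$$
Then $\E h\le q^{t-2}\beta\le\tau_2$. Since $x\notin B_U$, (\ref{block}) shows that $B_U$ meets every line $w+\F x$. As $x\in H$, it follows that $B_U$ has density at least $\frac1q$ in each coset of $H$. Therefore $h\ge\frac1q$ everywhere.

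Call $v$ {\em regular} if all of the cosets $v+u+H$ with $u\in U$ are regular; almost all vectors are regular. For such $v$, the density of $B_U$ in each affine subspace of codimension at most $k$ in $v+H$ is at most $h(v)+o(1)$. By (\ref{block}) we may apply Theorem~\ref{lines} in $H$ to the sets $(B_U-L_i(v,w))\cap H$. Since $k\to\infty$, we obtain $\theta=o(1)$ for which the set $F=\{v:h(v)\ge1-\theta\}$ has this property:
\begin{itemize}
\item[($*$)] If all of the vectors $L_i(v,w)$ are regular and none is in $F$, then $s^-\big(h(L_0),\ldots,h(L_q)\big)\ge2-\frac1q+\frac\kappa3$.
\end{itemize}

\step{Claim 1}{$F$ has density $\frac1q+o(1)$, and $h(w)=\frac1q+o(1)$ for almost all $w\notin F$.}

Let $v$ be a regular vector with $h(v)$ minimum. Then $h(v)\le\tau_2+o(1)$, so $v\notin F$. Let $\Sigma(w)=\sum_{\lambda\in\F}h(w+\lambda v)$. For almost all $w$, the vectors $w+\lambda v$ are all regular, and then $\Sigma(w)=s^-(h(L_0),\ldots,h(L_q))$. If one of these vectors is in $F$, then $\Sigma(w)\ge1-\theta+\frac{q-1}q=2-\frac1q-\theta$. If none is, then ($*$) gives $\Sigma(w)\ge2-\frac1q+\frac\kappa3$. But $\E\Sigma\le q\tau_2=2-\frac1q$. So, for almost all $w$, the line $w+\F v$ has exactly one vector in $F$, and $h=\frac1q+o(1)$ on its other vectors. The claim follows.

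\step{Claim 2}{$F$ differs from a hyperplane $K$ by a set of density $o(1)$.}

Choose $v$ and $w$ at random. By Claim 1, apart from an event of probability $o(1)$, if no $L_i$ is in $F$ then $s^-(h(L_0),\ldots,h(L_q))=1+o(1)$. So ($*$) shows that some $L_i$ is in $F$ with probability $1-o(1)$. Given that $v\notin F$, the number of $i\ge1$ with $L_i\in F$ has mean $1+o(1)$. It is almost always positive, and is therefore almost always $1$. Hence $\PP(v\notin F,\ w\in F,\ v+w\in F)=o(1)$. Since $F$ is invariant under nonzero scalars, Lemma~\ref{closed} gives a hyperplane $K$ containing almost all of $F$. The densities of $F$ and $K$ differ by $o(1)$, so the claim holds.

\medskip

Fix $v_0\notin K$, and let $S=(B_U-v_0)\cap K$ and $X=K\del B_U$. Let $\frac1q+\epsilon$ and $\mu$ be the densities of $S$ and $X$ in $K$. Since $B_U$ is a cone,
\begin{equation}\label{count}
\frac{|B_U|}{|V|}=\frac{1-\mu}q+\frac{q-1}q\Big(\frac1q+\epsilon\Big)=\tau_2+\frac{(q-1)\epsilon-\mu}q.
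\end{equation}

\step{Claim 3}{$\epsilon=o(1)$ and $\mu=o(1)$, and Lemma~\ref{directions} applies to $S$ and $X$ unless $X=\emptyset$.}

The set $V\del F$ is a union of cosets of $H$, so $B_U$ has density at least $\frac1q$ in it. By Claim 2, $\epsilon\ge-o(1)$. An affine hyperplane of $v_0+K$ meets each coset of $H$ either in the empty set or in an affine subspace of codimension at most $2$. So, by regularity and Claims 1 and 2, $B_U$ has density at most $\frac1q+o(1)$ in each such hyperplane. It follows that $\epsilon=o(1)$ and that all nontrivial Fourier coefficients of $S$ are $o(1)$. By (\ref{block}), $S$ meets each line of $K$ whose direction is in $X$. Lemma~\ref{directions} now gives the claim.

\step{Case 1}{$t=2$.}

Here $B_U=B$, so (\ref{count}) gives $\mu\ge(q-1)\epsilon$. As $\chi>1$, the set $X$ is nonempty. Outcome (i) of Lemma~\ref{directions} is impossible because $\epsilon=o(1)$. So $B$ contains a subspace of codimension at most $k_0+1$, contradicting $\chi\to\infty$.

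\step{Case 2}{$t\ge3$.}

By (\ref{count}) and Claim 3, $B_U$ has density $\tau_2+o(1)$. It is a union of $q^{t-2}$ translates of $B$, and $q^{t-2}\beta\le\tau_2$. So $\beta=\tau_t-o(1)$, and $B\cap(B+u)$ has density $o(1)$ for each nonzero $u\in U$. This holds for every sequence of choices of $U$, and each $u\notin B+\F x$ lies in some permitted $U$. Writing $g*g'(u)=\E_vg(v)g'(u-v)$, we conclude that
$$1_B*1_B=o(1)\quad\text{uniformly on }V\del(B+\F x).$$
By regularity, all Fourier coefficients of $1_B-f$ are $o(1)$. Since
$$1_B*1_B-f*f=(1_B-f)*(1_B-f),$$
this difference has mean square $o(1)$. Thus $\E[(f*f)1_{V\del(B+\F x)}]=o(1)$.

Let $A=\{v:f(v)\ge\frac2{3q}\}$. Its density is at most $\frac32q\beta\le\frac32\tau_2\le\frac56$. In each coset of $H$ outside $A$, the function $f*f$ is constant and $B+\F x$ has density less than $\frac23$. Therefore
\begin{equation}\label{support}
\E[(f*f)1_{V\del A}]=o(1).
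\end{equation}
Since $f*f\le\beta$ and $\E[f*f]=\beta^2$, the density of $A$ is at least $\beta-o(1)$. Since $1_A\le\frac{3q}2f$, (\ref{support}) and Lemma~\ref{closed} give a hyperplane $K'$ containing almost all of $A$. Using (\ref{support}) again, $\E[(1_B*1_B)1_{V\del K'}]=o(1)$. That is, the sum of two random vectors of $B$ almost always lies in $K'$. For fixed $v$ and random $w\in B\del K'$ we have $\PP(v+w\in K')\le\frac1{q-1}\le\frac12$. Hence $B\del K'$ has density $o(1)$.

If $K'$ contained a free subspace $Y$ of dimension $t-1$, then $B$ would meet $v+Y$ for each $v\notin K'$, and so would have density at least $q^{1-t}$ in $V\del K'$. Therefore $B\cap K'$ is a $(t-1)$-blocking cone in $K'$. Its density there is at most $q\tau_t=\tau_{t-1}$. By the choice of $t$, it contains a subspace of bounded codimension, which again contradicts $\chi\to\infty$.
\end{proof}

\section{Extremal examples}\label{examples}

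Suppose that $B\subseteq V$ is a $2$-blocking cone of density $\beta$. Then $\{0\}\times B$ is a $t$-blocking cone of density $q^{2-t}\beta$ in $\F^{t-2}\times V$, and the codimension of each subspace that it contains has increased by $t-2$. So it suffices to give our constructions for $t=2$.

The first shows that the density in Theorem~\ref{main} is best possible. For $q=2$ it is due to Geelen and Nelson~[\ref{gn}], who adapted the niveau sets of Ruzsa and Green. We replace their Hamming weight condition by a plurality condition.

\begin{theorem}\label{tight}
For each prime power $q$, all integers $t\ge2$ and $c\ge1$, and each $\epsilon>0$, there is a simple $\PG(t-1,q)$-free $\GF(q)$-representable matroid with density at least $1-\frac{2q-1}{q^t}-\epsilon$ and critical number more than $c$.
\end{theorem}

\begin{proof}
Let $n>3c$. Let $X_0$ be the set of vectors in $\F^n$ that differ from the all-ones vector $\mathbf 1$ in at most $c$ coordinates, and let $X$ be the set of their nonzero multiples. For $y\in\F^n$ and $a\in\F$, let $n_a(y)$ be the number of coordinates of $y$ equal to $a$. Let
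$$S=\{y\in\F^n:n_0(y)\ge n_a(y)-2c\text{ for all }a\in\F\},$$
and define a cone in $\F\times\F^n$ by
$$B=\{(0,y):y\notin X\}\cup\{(\lambda,\lambda y):\lambda\ne0,\ y\in S\}.$$
As $n\to\infty$, almost all $y$ have frequencies $n_a(y)$ that differ pairwise by more than $2c$. By symmetry, $S$ has density $\frac1q+o(1)$. So $B$ has density at most $\tau_2+o(1)$.

Suppose that a $2$-dimensional subspace $L$ meets $B$ only in $0$. If $L\subseteq\{0\}\times\F^n$, then $L$ contains $(0,x)$ and $(0,x')$ for distinct $x,x'\in X_0$. But $x-x'$ has at most $2c<n-c$ nonzero coordinates, so it is not in $X$, a contradiction. Hence $L$ is spanned by vectors $(0,x)$ and $(1,y)$ with $x\in X_0$. Let $a$ be a most frequent entry of $y$. Then $0$ is a most frequent entry of $y-a\mathbf 1$, and $y-ax$ differs from that vector in at most $c$ coordinates. So $(1,y-ax)\in B$, again a contradiction. Thus $B$ is $2$-blocking.

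Finally, a subspace of codimension at most $c$ meets $\{0\}\times\F^n$ in the kernel of a matrix $A$ of rank at most $c$. The vector $A\mathbf 1$ is a combination of at most $c$ columns of $A$, so this kernel meets $X_0$. Hence the subspace is not contained in $B$. The points outside $B$ form the required matroid.
\end{proof}

The second construction is a standard linear blocking set. It shows that $C(q,t)$ must depend on the field.

\begin{theorem}\label{field}
If $q=p^N$ with $p$ prime and $N\ge2$, then $C(q,t)\ge N+t-2$.
\end{theorem}

\begin{proof}
Let $Y$ be the set of vectors in $\F^{2N-1}$ whose coordinates all have trace zero, and let $B=\bigcup_{\lambda\in\F}\lambda Y$. Over $\GF(p)$, the space $Y$ has codimension $2N-1$, so $B$ is $2$-blocking. Its density is at most $\frac{q-1}{p-1}\,p^{1-2N}\le\frac{2(q-1)}{q^2}<\tau_2$. A subspace of codimension less than $N$ has dimension at least $N$, so it contains a vector with $N$ coordinates that form a basis of $\F$ over $\GF(p)$. Such a vector is not in $B$.
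\end{proof}

We do not know whether $C(q,t)$ can be bounded in terms of $t$ alone when $q$ is prime.

\section*{References}

\newcounter{refs}
\begin{list}{[\arabic{refs}]}%
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{aes}
B. Andr\'asfai, P. Erd\H os, V.T. S\'os,
On the connection between chromatic number, maximal clique and minimal degree of a graph,
Discrete Math. 8 (1974) 205-218.

\item\label{beut}
A. Beutelspacher,
Blocking sets and partial spreads in finite projective spaces,
Geom. Dedicata 9 (1980) 425-449.

\item\label{bb}
R.C. Bose, R.C. Burton,
A characterization of flat spaces in a finite geometry and the uniqueness of the Hamming and the MacDonald codes,
J. Combin. Theory 1 (1966) 96-104.

\item\label{bt}
S. Brandt, S. Thomass\'e,
Dense triangle-free graphs are four-colorable: a solution to the Erd\H os-Simonovits problem,
manuscript.

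\item\label{br}
A.A. Bruen, B.L. Rothschild,
Lower bounds on blocking sets,
Pacific J. Math. 118 (1985) 303-311.

\item\label{campbell}
R. Campbell,
Dense $\PG(n-1,2)$-free binary matroids,
arXiv:1605.06546.

\item\label{dt}
A.A. Davydov, L.M. Tombak,
Quasiperfect linear binary codes with distance 4 and complete caps in projective geometry,
Problems Inform. Transmission 25 (1989) 265-275.

\item\label{es}
P. Erd\H os, M. Simonovits,
On a valence problem in extremal graph theory,
Discrete Math. 5 (1973) 323-334.

\item\label{geelen}
J. Geelen,
A geometric version of the Andr\'asfai-Erd\H os-S\'os Theorem,
arXiv preprint, January 2014.

\item\label{gn}
J. Geelen, P. Nelson,
The critical number of dense triangle-free binary matroids,
arXiv:1406.2588.

\item\label{gl}
W. Goddard, J. Lyle,
Dense graphs with small clique number,
J. Graph Theory 66 (2011) 319-331.

\item\label{gs}
P. Govaerts, L. Storme,
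The classification of the smallest nontrivial blocking sets in $\PG(n,2)$,
J. Combin. Theory Ser. A 113 (2006) 1543-1548.

\item\label{green}
B. Green,
A Szemer\'edi-type regularity lemma in abelian groups, with applications,
Geom. Funct. Anal. 15 (2005) 340-376.

\item\label{montreal}
B. Green,
Montreal lecture notes on quadratic Fourier analysis,
arXiv:math/0604089.

\item\label{gt}
B. Green, T. Tao,
An inverse theorem for the Gowers $U^3(G)$ norm,
Proc. Edinburgh Math. Soc. 51 (2008) 73-153.

\item\label{sam}
A. Samorodnitsky,
Low-degree tests at large distances,
Proc. 39th ACM Symposium on Theory of Computing (2007) 506-515.

\item\label{sziklai}
P. Sziklai,
On small blocking sets and their linearity,
J. Combin. Theory Ser. A 115 (2008) 1167-1182;
see also The linearity conjecture, arXiv:2610.30503.

\item\label{sw}
T. Sz\H onyi, Zs. Weiner,
Small blocking sets in higher dimensions,
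J. Combin. Theory Ser. A 95 (2001) 88-101.

\item\label{tidor}
J. Tidor,
Dense binary $\PG(t-1,2)$-free matroids have critical number $t-1$ or $t$,
arXiv:1508.07278.

\end{list}

\end{document}
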